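\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\LLP}{LLP}
\DeclareMathOperator{\RLP}{RLP}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{ThmA}{Theorem \ref{thm:main}}
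\newtheorem*{ThmB}{Theorem \ref{thm:wvp}}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title[Localisation without presentability]{Localisation of one-dimensional model structures without presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all Bousfield localisations of a one-dimensional model category which is well-powered or has a set of generating cofibrations. In the left proper case they correspond to arbitrary reflective subcategories of the homotopy category. This removes every presentability hypothesis from a theorem of Balchin and Garner. We show that left properness is equivalent to the validity of the correspondence for diagram categories, that some size hypothesis is needed, and that in dimension two the correspondence for locally presentable categories is equivalent to weak Vop\v enka's principle.
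\end{abstract}
\maketitle

\section{Introduction}

A \emph{localisation} of a model category $\E$, in Bousfield's sense, keeps the underlying category and the cofibrations of $\E$ and enlarges its weak equivalences. Its fibrant objects span a reflective subcategory of the homotopy category, from which it can be recovered. The difficulty lies in the other direction: given a reflective subcategory, one must produce factorisations. Smith's theorem does this when $\E$ is left proper and combinatorial and the reflection is accessible \cite[\S A.3.7]{Lurie}.

Balchin and Garner \cite{BG} studied the question for \emph{one-dimensional} model categories, in which liftings are unique and the homotopy category is the full subcategory $\E_{cf}$ of cofibrant--fibrant objects. Their main result \cite[Theorem~26]{BG} assumes that $\E$ is left proper and combinatorial, and matches its \emph{combinatorial} localisations with the \emph{locally presentable} reflective subcategories of $\E_{cf}$. We remove the presentability conditions from the model category, the localisations and the subcategories, and we identify the exact role of left properness. Write $\E^\Lambda$ for the category of spans in $\E$.

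\begin{ThmA}
Let $\E$ be a one-dimensional model category which is well-powered or has a set of generating cofibrations.
\begin{enumerate}[(i)]
\item If $\E$ is left proper, then passage to cofibrant--fibrant objects is an order-reversing bijection from all localisations of $\E$ to all full, replete, reflective subcategories of $\E_{cf}$.
\item $\E$ is left proper if and only if the conclusion of (i) holds for $\E^\Lambda$, if and only if it holds for $\E^J$ for every small category $J$.
\end{enumerate}
\end{ThmA}

A combinatorial $\E$ satisfies both size hypotheses, and our bijection then extends that of \cite{BG}. We also classify the localisations when $\E$ is not left proper. They correspond to the reflective subcategories satisfying two lifting conditions (Theorem~\ref{thm:admissible}). For combinatorial $\E$, these conditions say just that the cofibrations inverted by the reflector are stable under pushout and transfinite composition (Proposition~\ref{prop:closure}).

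One would like Theorem~\ref{thm:main}(i) to hold with no size hypothesis and in every dimension. Example~\ref{ex:size} shows that the size hypothesis cannot be omitted. As for the dimension, we give a necessary and sufficient condition, valid in any model category, for a subcategory to come from a localisation (Theorem~\ref{thm:criterion}), and we prove the following. Here ``homotopically reflective'' means reflective at the level of mapping spaces.

\begin{ThmB}
The following are equivalent:
\begin{enumerate}[(i)]
\item Weak Vop\v enka's principle;
\item For every left proper model structure on a locally presentable category, every homotopically reflective subcategory comes from a localisation;
\item For the Hurewicz model structure on two-term complexes of abelian groups, every homotopically reflective subcategory comes from a localisation.
\end{enumerate}
\end{ThmB}

The model category in (iii) is proper and well-powered, and its mapping spaces are $1$-types. The negation of (i) is consistent with the usual axioms, so Theorem~\ref{thm:main}(i) cannot be extended even to dimension two without large cardinals. Both theorems have counterparts for colocalisations. We leave one case undecided. The model structure in (iii) is not combinatorial, and for combinatorial $\E$ we prove (ii) without large cardinals only for subcategories with discrete mapping spaces (Propositions~\ref{prop:generated} and~\ref{prop:proper}).

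For the discrete model structure, Theorem~\ref{thm:main}(i) is due to Salch \cite{Salch}, and rests on the reflective factorisation systems of Cassidy, H\'ebert and Kelly \cite{CHK}. One-dimensional model structures go back to \cite{PT}; further families are constructed in \cite{GYZ}. Without properness, accessible localisations exist as semi-model structures \cite{BW,Henry}, and Henry \cite{Henry} also studies when these are model structures. Carmona \cite{Carmona} attaches a right semi-model structure to any homotopy idempotent functor.

Localisation of left proper combinatorial model categories at arbitrary classes follows from Vop\v enka's principle \cite{RT}. Casacuberta and Guti\'errez \cite{CG} showed that the weak principle is equivalent to the existence of the associated homotopy reflections, and obtained from it semi-model structures which in favourable cases are model structures. In their equivalence, what fails without the principle is the reflection. In Theorem~\ref{thm:wvp} the reflection exists, and what fails is the model structure.

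The method of \cite{BG} is to transfer model structures along adjunctions, and this needs presentability. We build factorisations directly. Pulling back the reflection of a map, as in \cite{BF,CHK}, gives a first approximation to its factorisation, and one wants to repeat this step until nothing changes. In dimension one, every step after the first passes to a subobject, so that we can take an intersection as in \cite{CHK}. When mapping spaces are discrete, the steps are monic up to homotopy, and we count maps out of the generators instead. In dimension two, the process can run through all the ordinals.

Sections~\ref{sec:background} and~\ref{sec:onedim} collect background. Section~\ref{sec:admissible} gives the classification without properness, and Section~\ref{sec:proper} deduces Theorem~\ref{thm:main}. Section~\ref{sec:higher} treats arbitrary dimensions and proves Theorem~\ref{thm:wvp}. Section~\ref{sec:dual} deals with colocalisations, and Section~\ref{sec:examples} with examples.

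\section{Background on model categories}\label{sec:background}

We work in G\"odel--Bernays set theory with global choice. Model categories are locally small, complete and cocomplete. Their classes of maps are denoted $(\C,\W,\F)$, with $\T\C=\C\cap\W$ and $\T\F=\F\cap\W$. The model category $\E$ from which we start has functorial factorisations. We do not require this of its localisations; in dimension one it is automatic. A \emph{set of generating cofibrations} is a set $I$ with $\T\F=\RLP(I)$; no smallness is assumed.

We write $\map(X,Y)$ for the homotopy function complex, and use the following facts from \cite[Chapter~17]{Hirschhorn}.
\begin{itemize}
\item Function complexes detect weak equivalences in either variable, and are compatible with Quillen adjunctions.
\item $\map(K,-)$ sends pullbacks of fibrations between fibrant objects to homotopy pullbacks.
\item Let $i$ be a cofibration between cofibrant objects and $p\colon A\to B$ a fibration between fibrant objects. If $\map(i,A)$ and $\map(i,B)$ are weak equivalences, then $i$ has the left lifting property against $p$.
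\end{itemize}

\begin{Defn}
Let $\A\subseteq\Ho\E$ be a full replete subcategory. An object is \emph{local} if it is fibrant and lies in $\A$. A map $f$ is a \emph{local equivalence} if $\map(f,A)$ is a weak equivalence for every $A\in\A$. We call $\A$ \emph{homotopically reflective} if every $X$ admits, in $\Ho\E$, a local equivalence $X\to LX$ with $LX\in\A$.
\end{Defn}

In this situation $L$ is a reflector of $\Ho\E$ into $\A$, and the local equivalences are the maps which $L$ inverts. In particular, the terminal object is local, and local equivalences between objects of $\A$ are weak equivalences. We write $\W_\A$ for the local equivalences in $\E$, and put
\[
\L=\C\cap\W_\A,\qquad \R=\RLP(\L),\qquad\text{so that}\qquad \T\F\subseteq\R\subseteq\F .
\]
The next result is standard.

\begin{Prop}\label{prop:basic}
For a localisation $\E_\ell$ of $\E$, let $\A_\ell\subseteq\Ho\E$ consist of the objects weakly equivalent to $\E_\ell$-fibrant ones.
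\begin{enumerate}[(i)]
\item $\A_\ell$ is homotopically reflective. The weak equivalences of $\E_\ell$ are the local equivalences, its fibrant objects are the local objects, and every $\E$-fibration between local objects is an $\E_\ell$-fibration.
\item $\E_\ell\mapsto\A_\ell$ is an order-reversing embedding, where localisations are ordered by their weak equivalences.
\item A homotopically reflective $\A$ lies in its image if and only if every map factors as an $\L$-map followed by an $\R$-map.
\end{enumerate}
\end{Prop}

\begin{proof}
Cosimplicial resolutions in $\E$ are also resolutions in $\E_\ell$, so the two structures have the same function complexes into $\E_\ell$-fibrant objects. This identifies the weak equivalences, and shows that $\E_\ell$-fibrant replacement is the required reflection. An $\E_\ell$-acyclic cofibration between objects of $\A_\ell$ is already acyclic in $\E$, and the rest of (i) follows by the retract argument. For (ii), note that a replete reflective subcategory and the class of maps inverted by its reflector determine each other, reversing inclusions. For (iii), the retract argument gives $\R\cap\W_\A=\T\F$. So the stated factorisation is the only axiom which $(\C,\W_\A,\R)$ can lack.
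\end{proof}

We say that $\A$ is \emph{realised} if it comes from a localisation in this way.

\emph{Weak Vop\v enka's principle} asserts that $\Ord^\op$ has no full embedding into the category of graphs, that is, of sets with a binary relation. It is a large cardinal axiom \cite[Chapter~6]{AR}. Every locally presentable category embeds fully into graphs \cite[Theorem~2.65]{AR}. Wilson \cite{Wilson} proved that the principle also excludes any sequence of graphs $(Z_\alpha)_{\alpha\in\Ord}$ for which a map $Z_\beta\to Z_\alpha$ exists just when $\alpha\le\beta$. We need the following known consequence; compare \cite[Proposition~2.1]{CG}.

\begin{Lemma}\label{lem:weakinitial}
Under weak Vop\v enka's principle, every class of objects of a locally presentable category which is closed under small products has a weakly initial member.
\end{Lemma}

\begin{proof}
Otherwise, choose recursively a member $T_\alpha$ receiving no map from $Z_\alpha=\prod_{\beta<\alpha}T_\beta$. For $\alpha<\beta$ there is a projection $Z_\beta\to Z_\alpha$, but no map $Z_\alpha\to Z_\beta$, because $Z_\beta$ maps to $T_\alpha$. This contradicts Wilson's theorem.
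\end{proof}

\section{Model structures of dimension one}\label{sec:onedim}

A model category is \emph{one-dimensional} if both of its weak factorisation systems have unique liftings. We write $\E_c$ and $\E_f$ for the full subcategories of cofibrant and of fibrant objects. The following facts are in \cite[Propositions~8--11]{BG}; none depends on combinatoriality.

\begin{Prop}\label{prop:facts}
A weak factorisation system has unique liftings if and only if its left class contains $g$ whenever it contains $f$ and $gf$. In a one-dimensional model category:
\begin{enumerate}[(i)]
\item The codiagonal of a cofibration is a cofibration;
\item Fibrant replacement $R$ is a reflector into $\E_f$, cofibrant replacement $Q$ is a coreflector into $\E_c$, and $Q$ preserves fibrancy;
\item All maps in $\E_f$ are fibrations, and all maps in $\E_c$ are cofibrations;
\item Weak equivalences in $\E_{cf}$ are invertible.
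\end{enumerate}
\end{Prop}

\begin{Lemma}\label{lem:onedim}
Let $\E$ be one-dimensional. Then $\Ho\E\simeq\E_{cf}$, and homotopically reflective subcategories correspond to full, replete, reflective subcategories of $\E_{cf}$. Every localisation $\E_\ell$ is one-dimensional, and $\A_\ell$ corresponds to $(\E_\ell)_{cf}$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:facts}(iii), the constant cosimplicial object on a cofibrant object is a resolution. So $\map(X,Y)$ is the discrete set $\E(QX,RY)$, which gives the first sentence. The acyclic cofibrations of $\E_\ell$ inherit the cancellation property of Proposition~\ref{prop:facts} from the cofibrations and the weak equivalences. The last claim follows from Proposition~\ref{prop:basic}(i).
\end{proof}

Orthogonal factorisation systems pass pointwise to functor categories. So for one-dimensional $\E$ and small $J$, the category $\E^J$ has a pointwise one-dimensional model structure, with $(\E^J)_{cf}=(\E_{cf})^J$.

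\section{Admissible subcategories}\label{sec:admissible}

In this section $\E$ is any model category, unless stated otherwise, and $\A$ is homotopically reflective.

\begin{Defn}
We call $\A$ \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item Every object admits an $\L$-map to a local object;
\item Every fibration between local objects lies in $\R$.
\end{enumerate}
\end{Defn}

Realised subcategories are admissible by Proposition~\ref{prop:basic}(i). Suppose conversely that $\A$ is admissible. Any map $u\colon X\to Z$ fits into a square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{X\ar[r]^{\xi}\ar[d]_u&\hat X\ar[d]^{\hat u}\\ Z\ar[r]_{\zeta}&\hat Z}}
\end{equation}
with $\xi,\zeta\in\L$ and $\hat u$ a fibration between local objects. Indeed, (A1) gives $\xi$ and $\zeta$, and (A2) for $\hat Z\to1$ gives $\hat u$. We then factor $\hat u$ and absorb its acyclic cofibration part into $\xi$. Putting $Z^+=Z\times_{\hat Z}\hat X$, we obtain a factorisation $X\to Z^+\to Z$ of $u$ whose second map lies in $\R$.

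Part (i) of the next lemma follows the argument of \cite{Stanculescu}.

\begin{Lemma}\label{lem:lifting}
Let $\A$ be admissible.
\begin{enumerate}[(i)]
\item A cofibration lies in $\L$ if and only if it has the left lifting property against all fibrations between local objects. Hence $\L=\LLP(\R)$.
\item If $p\in\F$ and $q,qp\in\R$, then $p\in\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (i), one direction is (A2). For the other, suppose that the cofibration $u$ has the lifting property. Then \eqref{eq:square} has a diagonal $d$, with $du=\xi$ and $\hat ud=\zeta$. So $Ld$ is split epic and split monic, whence $Ld$ and $Lu$ are invertible.

For (ii), let $i\colon U\to V$ be in $\L$, and let $a,b$ satisfy $pa=bi$. Choose $c$ with $ci=a$ and $qpc=qb$. Factor the codiagonal of $i$ as a cofibration $(j_0,j_1)\colon V+_UV\to K$ followed by an acyclic fibration $t\colon K\to V$. The coprojections $V\to V+_UV$ lie in $\L$ by (i). So $j_0\in\T\C$ and $(j_0,j_1)\in\L$. Lifting against $q$ gives $h$ with $hj_0=pc$, $hj_1=b$ and $qh=qbt$. Lifting $j_0$ against $p$ gives $k$ with $kj_0=c$ and $pk=h$. Then $kj_1$ solves the original problem.
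\end{proof}

\begin{Lemma}\label{lem:stop}
Let $\A$ be admissible and $f\colon X\to Y$. Suppose that $X\to Y^+$ factors as $u\colon X\to Z$ followed by $q\colon Z\to Y^+$. Then $Lu$ is split monic. If moreover $q\in\R$ and $Z^+\to Z$ is a weak equivalence, then $f$ has an $(\L,\R)$-factorisation.
\end{Lemma}

\begin{proof}
The local equivalence $X\to\hat X$ used to define $Y^+$ factors through $u$, so $Lu$ is split monic. If $Z^+\to Z$ is a weak equivalence, then $Z^+\to Z\to\hat Z$ is a local equivalence which factors through $\hat u$. So $L\hat u\cong Lu$ is also split epic, and $u\in\W_\A$. Now factor $u$ as a cofibration followed by an acyclic fibration.
\end{proof}

We apply this in two ways. The first adapts the intersection argument of \cite{CHK}.

\begin{Prop}\label{prop:wellpowered}
If $\E$ is one-dimensional and well-powered, then every admissible $\A$ is realised.
\end{Prop}

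\begin{proof}
By Lemma~\ref{lem:lifting}(i) and Proposition~\ref{prop:facts}(i), $\L$ is closed under forming codiagonals. So extensions along $\L$-maps into local objects are unique, and the maps $\xi,\zeta$ of \eqref{eq:square} are reflections into the full subcategory of local objects.

Let $f\colon X\to Y$. Consider the subobjects of $Y^+$ which lie in $\R$ and through which $X\to Y^+$ factors. Their intersection $Z$ is the least of them. Let $u\colon X\to Z$ be the induced map. The map $Z\to Y^+\to\hat X$ extends to $r\colon\hat Z\to\hat X$ with $r\hat u\xi=\xi$, so that $r\hat u=1$. Thus $\hat u$ and its pullback $Z^+\to Z$ are monic. By minimality $Z^+\to Z$ is invertible, and Lemma~\ref{lem:stop} and Proposition~\ref{prop:basic}(iii) apply.
\end{proof}

For the second application, call a fibration $p\colon U\to V$ \emph{thin} if the first projection $U\times_VU\to U$ is an acyclic fibration. Equivalently, a lifting problem from a cofibration to $p$ has a solution whenever its bottom edge factors through $p$. From this description, thin fibrations are stable under pullbacks and small wide pullbacks.

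\begin{Lemma}\label{lem:thin}
If $p\colon U\to V$ and $q\colon V\to Y$ are thin, then so is $qp$. Moreover, a lifting problem $(a,b)$ from a cofibration $i$ to $p$ has a solution whenever $qb$ factors through $qp$.
\end{Lemma}

\begin{proof}
Regard the pullback square
\[
\xymatrix{U\times_VU\ar[r]\ar[d]&U\times_YU\ar[d]^{1\times p}\\ U\ar[r]_-{(1,p)}&U\times_YV}
\]
as lying in $\E/U$ through the first projections. Since $q$ is thin, $U\times_YV\to U$ is an acyclic fibration. So the bottom edge is a weak equivalence between fibrant objects of $\E/U$. The right edge is a fibration, so the top edge is a weak equivalence \cite[Proposition~13.1.2]{Hirschhorn}. The left edge is one too, as $p$ is thin. Hence $1\times p$ is an acyclic fibration, and so $qp$ is thin. If $qb=qpb'$, solve the lifting problem $\bigl((b'i,a),(b',b)\bigr)$ from $i$ to $1\times p$, and take the second component.
\end{proof}

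\begin{Prop}\label{prop:generated}
Let $\E$ have a set $I$ of generating cofibrations. If $\A$ is admissible and the function complexes between its objects are homotopy discrete, then $\A$ is realised.
\end{Prop}

\begin{proof}
Let $f\colon X\to Y$. Consider the factorisations $X\to Z\to Y^+$ whose second map is thin and lies in $\R$. Define the \emph{trace} of such a factorisation to be the set of maps $B\to Y^+$ which factor through $Z$, where $B$ ranges over the codomains of maps in $I$. There is only a set of possible traces. Choose one factorisation for each trace that occurs, and form their wide pullback over $Y^+$. This is a factorisation $X\xrightarrow{u}Z\xrightarrow{q}Y^+$ of the same kind, with least trace.

By Lemma~\ref{lem:stop}, $\hat u$ is split monic in $\Ho\E$. So for every $K$, the map $\map(K,\hat u)$ is a map of homotopy discrete spaces which is injective on components. Hence $\map(K,-)$ sends the projection $\hat X\times_{\hat Z}\hat X\to\hat X$ to a weak equivalence, and $\hat u$ is thin. So is its pullback $p\colon Z^+\to Z$.

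By Lemma~\ref{lem:thin}, $X\to Z^+\to Y^+$ is again among our factorisations, so it has the same trace as $Z$. Thus $qb$ factors through $qp$ for every map $b\colon B\to Z$ out of a codomain of $I$. By Lemma~\ref{lem:thin} again, $p\in\RLP(I)=\T\F$. Now apply Lemma~\ref{lem:stop} and Proposition~\ref{prop:basic}(iii).
\end{proof}

With Proposition~\ref{prop:basic} and Lemma~\ref{lem:onedim}, these two propositions give the classification without properness.

\begin{Thm}\label{thm:admissible}
Let $\E$ be a one-dimensional model category which is well-powered or has a set of generating cofibrations. Passage to cofibrant--fibrant objects is an order-reversing bijection from all localisations of $\E$ to the admissible full, replete, reflective subcategories of $\E_{cf}$. \qed
\end{Thm}

Admissibility often takes a more familiar form. The hypothesis below holds when $\E$ is combinatorial, since $\E_f$ is then locally presentable \cite[Proposition~10]{BG} and so co-wellpowered \cite[Theorem~1.58]{AR}.

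\begin{Prop}\label{prop:closure}
Let $\E$ be one-dimensional, with $\E_f$ co-wellpowered. Then $\A$ is admissible if and only if $\L$ is closed under pushout and transfinite composition.
\end{Prop}

\begin{proof}
Necessity follows from Lemma~\ref{lem:lifting}(i). For sufficiency, view $\A$ inside $\E_{cf}$. Each unit $\upsilon_U\colon U\to LU$ lies in $\L$. It is orthogonal to every local $A$, because $\E(-,A)\cong\E(-,QA)$ on $\E_c$ and $QA\in\A$.

Given $X$, form a chain in $\E_f$ starting at $X_0=RX$. Let $X_{\alpha+1}$ be the pushout of $\upsilon_{QX_\alpha}$ along $QX_\alpha\to X_\alpha$, and take colimits at limit stages. Colimits in $\E_f$ are fibrant replacements of colimits in $\E$. So each $X\to X_\alpha$ lies in $\L$ and is orthogonal to all local objects.

For $\alpha\ge1$, the map $LQX_0\to X_\alpha$ lifts to $s\colon LQX_0\to QX_\alpha$. The composite $s\upsilon_{QX_0}$ is the local equivalence $Q(X_0\to X_\alpha)$. So $Ls$ is invertible, and hence so is $\upsilon_{QX_\alpha}s$. Thus $\upsilon_{QX_\alpha}$ is split epic, and from $X_1$ onwards the chain consists of epimorphisms of $\E_f$. By co-wellpoweredness, $X_\alpha\to X_{\alpha+1}$ is invertible for some $\alpha\ge1$. Then $QX_\alpha\to X_\alpha$ factors through $\upsilon_{QX_\alpha}$, which is therefore split monic and so invertible. Hence $X_\alpha$ is local. This proves (A1), and shows that the local objects are reflective in $\E$ with units in $\L$.

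Now let $i\in\L$. Its reflection is a weak equivalence, a fibration by Proposition~\ref{prop:facts}(iii), and a cofibration by cancellation. So it is invertible. Thus $i$ is orthogonal to all local objects, and (A2) follows.
\end{proof}

\section{The role of left properness}\label{sec:proper}

The two propositions of this section hold in any dimension.

\begin{Prop}\label{prop:proper}
If $\E$ is left proper, then every homotopically reflective subcategory is admissible.
\end{Prop}

\begin{proof}
Given $X$, represent its reflection by a cofibration $QX\to A$ with $A$ local. By left properness, $A\to X+_{QX}A$ is a weak equivalence. So $X\to R(X+_{QX}A)$ is an $\L$-map to a local object, proving (A1).

Let $i\in\L$, and let $p$ be a fibration between local objects. Choose a cofibrant approximation to $i$ which is a cofibration. It has the left lifting property against $p$, by the third fact of Section~\ref{sec:background}. In a left proper model category this implies the same for $i$ \cite[Proposition~13.2.1]{Hirschhorn}, proving (A2).
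\end{proof}

For the converse, give the category $\E^\Lambda$ of spans $X_1\leftarrow X_0\to X_2$ the Reedy model structure in which the left leg lowers degree and the right leg raises it. A map $X\to Y$ is then:
\begin{itemize}
\item a cofibration when $X_1\to Y_1$, $X_0\to Y_0$ and $X_2+_{X_0}Y_0\to Y_2$ are cofibrations;
\item a fibration when $X_1\to Y_1$, $X_2\to Y_2$ and $X_0\to X_1\times_{Y_1}Y_0$ are fibrations.
\end{itemize}
If $\E$ is one-dimensional, cancellation shows that this is the pointwise structure.

\begin{Prop}\label{prop:spans}
The spans whose left leg is a weak equivalence form a homotopically reflective subcategory $\A$ of $\Ho(\E^\Lambda)$. If $\A$ is admissible, then $\E$ is left proper.
\end{Prop}

\begin{proof}
Give the arrow category of $\E$ its pointwise fibrations and weak equivalences. The fully faithful functor $(B\to B')\mapsto(B=B\to B')$ is right Quillen, with left adjoint $X\mapsto(X_1\to X_1+_{X_0}X_2)$. It preserves weak equivalences and cofibrant objects, so the derived counit is invertible. The essential image of its derived functor is therefore homotopically reflective, and this image is $\A$.

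Suppose that $\A$ is admissible. Given a cofibration $i\colon U\to V$ and any $w\colon U\to U'$, consider the Reedy cofibration
\[
j_w\colon\ (V\leftarrow U\to U')\ \longrightarrow\ (V=V\to V+_UU').
\]
Let $A\to B$ be a fibration between local spans. The left legs of $A$ and $B$ are acyclic fibrations, so $A_0\to A_1\times_{B_1}B_0$ is an acyclic fibration. A lifting problem from $j_w$ to $A\to B$ amounts to one from $i$ to this map, and so has a solution. By Lemma~\ref{lem:lifting}(i), $j_w$ is a local equivalence.

If $w$ is a weak equivalence, then so is the evident map from the domain of $j_{1_U}$ to the domain of $j_w$. The induced map of codomains is then a local equivalence between objects of $\A$, and so is a weak equivalence. Its last component is $V\to V+_UU'$, the pushout of $w$ along $i$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $\E$ be a one-dimensional model category which is well-powered or has a set of generating cofibrations.
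\begin{enumerate}[(i)]
\item If $\E$ is left proper, then passage to cofibrant--fibrant objects is an order-reversing bijection from all localisations of $\E$ to all full, replete, reflective subcategories of $\E_{cf}$.
\item $\E$ is left proper if and only if the conclusion of (i) holds for $\E^\Lambda$, if and only if it holds for $\E^J$ for every small category $J$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:admissible} and Proposition~\ref{prop:proper}. The pointwise structure on $\E^J$ inherits left properness and well-poweredness from $\E$. If $I$ generates the cofibrations of $\E$, then the maps $J(j,-)\cdot i$ with $i\in I$ generate those of $\E^J$. So (i) applies to every $\E^J$ when $\E$ is left proper. The remaining implication is Proposition~\ref{prop:spans}.
\end{proof}

\section{Localisation in higher dimensions}\label{sec:higher}

We first obtain a criterion which needs no hypothesis on $\E$. The factorisations of a map $f\colon X\to Y$ form a model category $X/\E/Y$. Call one an \emph{$\R$-factorisation} if its second map lies in $\R$. We ask for an $\R$-factorisation which is \emph{weakly initial}, meaning that it maps to all the others. This is a solution set condition on the right class; for one on the left class, see \cite{Bousfield}.

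\begin{Lemma}\label{lem:factor}
Let $\R$ be any class defined by a right lifting property, with $\T\F\subseteq\R\subseteq\F$. Suppose that $p\in\R$ whenever $p\in\F$ and $q,qp\in\R$. If every map has a weakly initial $\R$-factorisation, then every map factors as a map in $\LLP(\R)$ followed by one in $\R$.
\end{Lemma}

\begin{proof}
Fix $f\colon X\to Y$. All maps and limits below are taken in $\M=X/\E/Y$. Call the $\R$-factorisations \emph{good}; by hypothesis, a fibration between good objects lies in $\R$. Put $Z_0=Y$, and let $Z_{n+1}\to Z_n$ come from a weakly initial $\R$-factorisation of $X\to Z_n$. By pulling back, we see:
\begin{itemize}
\item[$(*)$] For any $\R$-map $T\to M$ and any map $Z_n\to M$, the composite $Z_{n+1}\to Z_n\to M$ lifts to $T$.
\end{itemize}
The limit $Z=\lim Z_n$ is good. We write $\pi$ for all the projections of this tower.

Next we build compatible path objects $Z_n\to P_n\to Z_n\times Z_n$. Put $P_0=Y$ and $M_n=Z_{n+1}\times_{Z_n}P_n\times_{Z_n}Z_{n+1}$. Define $P_{n+1}$ by factoring $Z_{n+1}\to M_n$ as a weak equivalence followed by a fibration. Both projections $P_n\to Z_n$ are acyclic fibrations, so $P_n$ is good. So is $M_n$, since $M_n\to P_n$ lies in $\R$. Hence $P_{n+1}\to M_n$ lies in $\R$. For either projection, $P_{n+1}\to P_n\times_{Z_n}Z_{n+1}$ is a fibration, and it is acyclic by two-out-of-three. So both projections from $P=\lim P_n$ to $Z$ are acyclic fibrations. They have a common section, and are therefore equal in $\Ho\M$.

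We claim that \emph{every} map $e\colon Z_1\to Z$ satisfies $e\pi=1_Z$ in $\Ho\M$. Let $e_n\colon Z_1\to Z_n$ be the components of $e$. We construct compatible maps $h_n\colon Z_{n+1}\to P_n$ with endpoints $\pi$ and $e_n\pi$. There is a unique choice of $h_0$. Given $h_n$, apply $(*)$ to $P_{n+1}\to M_n$ and the map $(1,h_n,e_{n+1}\pi)\colon Z_{n+1}\to M_n$ to obtain $h_{n+1}$. In the limit we get $Z\to P$ with endpoints $1$ and $e\pi$, proving the claim.

Let $t\colon\tilde Z\to Z$ be an acyclic fibration with $\tilde Z$ cofibrant in $\M$; then $\tilde Z$ is good. Let $r\colon T\to\tilde Z$ be any $\R$-map in $\M$. As $T$ is good, there is a map $s\colon Z_1\to T$. The claim, applied to $e=trs$, shows that $r$ has a section in $\Ho\M$. Since $r$ is a fibration onto a cofibrant and fibrant object, homotopy lifting gives a section in $\M$. Any lifting problem from $X\to\tilde Z$ to an $\R$-map reduces by pullback to finding such a section. So $X\to\tilde Z\to Y$ is the required factorisation.
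\end{proof}

\begin{Thm}\label{thm:criterion}
In any model category, a homotopically reflective subcategory is realised if and only if it is admissible and every map has a weakly initial $\R$-factorisation. If the underlying category is locally presentable and weak Vop\v enka's principle holds, then the second condition is automatic.
\end{Thm}

\begin{proof}
The conditions are necessary, since an $(\L,\R)$-factorisation is weakly initial. They are sufficient by Lemmas~\ref{lem:lifting} and~\ref{lem:factor} and Proposition~\ref{prop:basic}(iii). Finally, $\R$-factorisations are closed under products in $X/\E/Y$, which is locally presentable if $\E$ is. So Lemma~\ref{lem:weakinitial} applies.
\end{proof}

We now show that the second condition can fail in dimension two. Let $\G$ be a complete, cocomplete and well-powered abelian category. Let $\T(\G)$ be the category of two-term complexes $d\colon A_1\to A_0$ in $\G$. A homotopy $f\Rightarrow g$ between maps $X\to A$ is a map $h\colon X_0\to A_1$ with $g_0-f_0=dh$ and $g_1-f_1=hd$. Homotopies make $\T(\G)$ a $2$-category with hom-groupoids. It has finite limits and colimits; the cotensor of $A$ with the arrow category is $A\oplus(A_1=A_1)$, and the tensor is $A\oplus(A_0=A_0)$.

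By \cite[\S3]{Lack}, such a $2$-category has an enriched model structure whose weak equivalences are the equivalences, whose fibrations are the isofibrations, and in which every object is cofibrant and fibrant. We call it the \emph{Hurewicz} structure. It is proper, and its function complexes are the nerves of the hom-groupoids. Its fibrations are the maps which are split epic in degree $1$. Its acyclic fibrations are the projections $A\oplus(G=G)\to A$, so its cofibrations are the maps which are split monic in degree $0$. In particular, $\T(\G^\op)\cong\T(\G)^\op$ as model categories.

\begin{Prop}\label{prop:twoterm}
Let $(q_\alpha\colon M_\alpha\to Y)_{\alpha\in\Ord}$ be maps and $(N_\gamma)_{\gamma\in\Ord}$ objects of $\G$, with every $\G(N_\gamma,q_\alpha)$ bijective. Suppose that every homotopically reflective subcategory for $\T(\G)$ is realised. Then there is a map $c\colon C\to Y$ which factors through every $q_\alpha$, and through which every map $N_\gamma\to Y$ factors.
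\end{Prop}

\begin{proof}
Let $Z_\alpha$ be the wide pullback over $Y$ of the $M_\beta$ with $\beta<\alpha$. The projection $p_\alpha\colon Z_{\alpha+1}\to Z_\alpha$ is a pullback of $q_\alpha$. Call an object of $\G$ \emph{null} if it receives no non-zero map from any $N_\gamma$. Let $\D$ consist of the complexes $p_\alpha$, and of all split epimorphisms with null kernel. For every $D\in\D$, each $\G(N_\gamma,d_D)$ is bijective; in particular, $\ker d_D$ is null.

\emph{A solution set.} Fix a complex $X$. The images of $\G(X_0,Z_\alpha)$ in $\G(X_0,Y)$ decrease with $\alpha$, so they are constant for $\alpha\ge\alpha_0$, say. For such $\alpha$, every map $X_0\to Z_\alpha$ lifts through $p_\alpha$, because its composite to $Y$ lifts through $q_\alpha$.

Let $f\colon X\to D$, where $D\in\D$ is not one of the $p_\alpha$ with $\alpha<\alpha_0$. Then $f_0=dh$ for some $h\colon X_0\to D_1$. The map $f_1-hd$ lands in $\ker d_D$, so its image $F$ is a null quotient of $X_1$. Now $f$ factors as
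\[
X\longrightarrow(X_0\oplus F\to X_0)\longrightarrow D,
\]
where the first map is $(d,f_1-hd)$ in degree $1$ and the identity in degree $0$, and the second is $(h,\mathrm{incl})$ in degree $1$ and $f_0$ in degree $0$. The middle complex lies in $\D$. As $X_1$ has only a set of quotients, there is a set of maps $X\to D^i$ with $D^i\in\D$ through which all maps from $X$ into $\D$ factor.

\emph{The reflection.} Let $\B$ consist of the complexes orthogonal to every map which is orthogonal to all of $\D$. It contains $\D$ and is closed under limits. Let $\hat X$ be the least subobject of $\prod_iD^i$ which lies in $\B$ and through which the map from $X$ factors. Every map from $X$ into $\D$ extends along $\eta\colon X\to\hat X$. The extension is unique, since the equaliser of two extensions lies in $\B$. So $\eta$ is orthogonal to $\D$, and hence to $\B$.

The class $\D$ contains every complex $(G=G)$, and maps from $X$ to this complex are just maps $X_0\to G$. So $\eta_0$ is invertible. For each $B\in\B$, composition with $\eta$ is therefore bijective on homotopies as well as on maps. It follows that the complexes equivalent to members of $\B$ form a homotopically reflective subcategory $\A$.

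\emph{The factorisation.} Identify objects of $\G$ with complexes concentrated in degree $0$. Bijectivity of $\G(N_\gamma,d_B)$ says that $B$ is orthogonal to $(0\to N_\gamma)\to(N_\gamma=N_\gamma)$, so it holds for all $B\in\B$. It also says that the groupoid of maps $N_\gamma\to B$ is contractible. Hence $0\to N_\gamma$ lies in $\L$.

As $\A$ is realised, $0\to Y$ has an $(\L,\R)$-factorisation $0\to W\to Y$. Every map $N_\gamma\to Y$ lifts to $W$, and so factors through the induced map $c\colon C\to Y$, where $C=\operatorname{coker}d_W$.

Finally we construct compatible lifts $c_\alpha\colon C\to Z_\alpha$ of $c=c_0$. At limit stages we use $Z_\lambda=\lim_{\alpha<\lambda}Z_\alpha$. Given $c_\alpha$, consider the map $W\to p_\alpha$ which is $W_0\to C\to Z_\alpha$ in degree $0$ and zero in degree $1$. It is null-homotopic, because $0\to W$ is a local equivalence. A null-homotopy is a lift $h\colon W_0\to Z_{\alpha+1}$ with $hd_W=0$, and this descends to $c_{\alpha+1}$. Thus $c$ factors through every $Z_{\alpha+1}$, and so through every $q_\alpha$.
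\end{proof}

To contradict this conclusion we use Prze\'zdziecki's theorem \cite{Prz}: there is a functor $\Phi$ from graphs to abelian groups which induces isomorphisms $\mathbb Z[\Hom(G,G')]\cong\Hom(\Phi G,\Phi G')$.

\begin{Lemma}\label{lem:gap}
If weak Vop\v enka's principle fails, then there are maps of abelian groups
\[
Y_-\xrightarrow{\ n_\gamma\ }N_\gamma\xrightarrow{\ w_{\alpha\gamma}\ }M_\alpha\xrightarrow{\ q_\alpha\ }Y_+\qquad(\alpha,\gamma\in\Ord)
\]
such that:
\begin{enumerate}[(i)]
\item All $\Hom(N_\gamma,q_\alpha)$ and $\Hom(n_\gamma,M_\alpha)$ are bijective;
\item $q_\alpha w_{\alpha\gamma}$ is independent of $\alpha$, and $w_{\alpha\gamma}n_\gamma$ is independent of $\gamma$;
\item There is no group $C$ with maps $u_\gamma\colon N_\gamma\to C$ and $v_\alpha\colon C\to M_\alpha$ such that $v_\alpha u_\gamma=w_{\alpha\gamma}$ for all $\alpha,\gamma$.
\end{enumerate}
\end{Lemma}

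\begin{proof}
Take graphs $G_\alpha$ with exactly one map $G_\beta\to G_\alpha$ if $\alpha\le\beta$, and none otherwise. Passing to a subsequence, we may suppose that they are non-empty and of strictly increasing cardinality. In the category of sets with two binary relations, let $S_\gamma$ be $G_\gamma$ with inequality as its second relation. Let $H_\alpha$ be $G_\alpha$ with the total relation as its second. Put $T_\alpha=H_\alpha+\sum_{\delta<\alpha}S_\delta$.

Any two distinct elements of $S_\gamma$ are related, so a map $S_\gamma\to T_\alpha$ lands in one summand. There is exactly one map $S_\gamma\to H_\alpha$ if $\gamma\ge\alpha$, and none otherwise. A map $S_\gamma\to S_\delta$ is injective, so $\gamma\le\delta$; it is a map of graphs, so $\gamma\ge\delta$; it is thus an identity. Hence there is exactly one map $S_\gamma\to T_\alpha$, for all $\alpha$ and $\gamma$.

Let $\Psi$ be a full embedding of our category into graphs, followed by $\Phi$. Apply $\Psi$ to the unique maps $0\to S_\gamma\to T_\alpha\to1$ to obtain the displayed data. The groups of homomorphisms in (i) are infinite cyclic, with generators which correspond under composition. This gives (i) and (ii).

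Suppose that $C$ is as in (iii). It has only a set of subgroups, so $u_\gamma$ and $u_\delta$ have the same image for some $\gamma\ne\delta$. Take $\alpha>\gamma,\delta$, and choose maps $a,b\colon T_\alpha\to T_\alpha+T_\alpha$ which agree on the summand $S_\delta$ but not on $S_\gamma$. Since $\Psi$ is faithful, $(\Psi a-\Psi b)v_\alpha$ vanishes on the image of $u_\delta$ but not on that of $u_\gamma$. This is a contradiction.
\end{proof}

\begin{Thm}\label{thm:wvp}
The following are equivalent:
\begin{enumerate}[(i)]
\item Weak Vop\v enka's principle;
\item For every left proper model structure on a locally presentable category, every homotopically reflective subcategory is realised;
\item For the Hurewicz model structure on $\T(\Ab)$, every homotopically reflective subcategory is realised.
\end{enumerate}
\end{Thm}

\begin{proof}
Theorem~\ref{thm:criterion} and Proposition~\ref{prop:proper} give (i)$\Rightarrow$(ii), and (iii) is a case of (ii). Suppose that (iii) holds and (i) fails. Apply Proposition~\ref{prop:twoterm} to the $q_\alpha$ and $N_\gamma$ of Lemma~\ref{lem:gap}. We obtain $c\colon C\to Y_+$, maps $v_\alpha$ with $q_\alpha v_\alpha=c$, and maps $u_\gamma$ with $cu_\gamma=q_0w_{0\gamma}$. Then $q_\alpha v_\alpha u_\gamma=q_\alpha w_{\alpha\gamma}$, so $v_\alpha u_\gamma=w_{\alpha\gamma}$. This contradicts Lemma~\ref{lem:gap}(iii).
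\end{proof}

\begin{Rk}
The reflection $X\mapsto\hat X$ in Proposition~\ref{prop:twoterm} is an idempotent monad which preserves weak equivalences. So the semi-model structure which \cite{Carmona} attaches to a homotopy idempotent functor can consistently fail to be a model structure. This happens even on a locally presentable model category whose objects are all cofibrant and fibrant.
\end{Rk}

\section{Colocalisations}\label{sec:dual}

A \emph{colocalisation} keeps the fibrations and enlarges the weak equivalences. Theorem~\ref{thm:main} makes no reference to presentability, so we may apply it to $\E^\op$.

\begin{Thm}\label{thm:dual}
Let $\E$ be a one-dimensional model category which is co-wellpowered or has a set of generating fibrations. If $\E$ is right proper, then passage to cofibrant--fibrant objects is an order-reversing bijection from all colocalisations of $\E$ to all full, replete, coreflective subcategories of $\E_{cf}$. This conclusion holds for the category of cospans in $\E$ if and only if $\E$ is right proper. \qed
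\end{Thm}

Locally presentable categories are co-wellpowered, so this extends \cite[Theorem~36]{BG}. The counterpart of Theorem~\ref{thm:wvp} is not formally dual, but the same lemmas prove it.

\begin{Thm}
Weak Vop\v enka's principle holds if and only if, for every right proper model structure on a locally presentable category, every homotopically coreflective subcategory comes from a colocalisation. It suffices to test this on $\T(\Ab)$.
\end{Thm}

\begin{proof}
Assume the principle, and let $\R'$ be the class of fibrations inverted by the coreflector. By the duals of Proposition~\ref{prop:proper} and Lemma~\ref{lem:lifting}(i), $\R'$ is defined by a right lifting property. It contains $\T\F$, and has the cancellation property of Lemma~\ref{lem:factor} by two-out-of-three. Lemmas~\ref{lem:weakinitial} and~\ref{lem:factor} now give the factorisations required by the dual of Proposition~\ref{prop:basic}(iii).

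Conversely, suppose that the principle fails but that the statement holds for $\T(\Ab)\cong\T(\Ab^\op)^\op$. Apply Proposition~\ref{prop:twoterm} in $\Ab^\op$ to the maps $n_\gamma$ and the objects $M_\alpha$ of Lemma~\ref{lem:gap}. We obtain $c\colon Y_-\to C$, maps $u_\gamma$ with $u_\gamma n_\gamma=c$, and maps $v_\alpha$ with $v_\alpha c=w_{\alpha0}n_0$. Then $v_\alpha u_\gamma n_\gamma=w_{\alpha\gamma}n_\gamma$, so $v_\alpha u_\gamma=w_{\alpha\gamma}$. This contradicts Lemma~\ref{lem:gap}(iii).
\end{proof}

\section{Examples}\label{sec:examples}

Apply Theorem~\ref{thm:dual} to the discrete model structure on a complete, cocomplete and co-wellpowered category. Every coreflective subcategory then gives a one-dimensional model structure. In it, all maps are fibrations, the weak equivalences are the maps inverted by the coreflector, and $\E_{cf}$ is the given subcategory. Our first three examples start from this construction.

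\begin{Ex}
Let $\E$ be the category of topological abelian groups, with coreflector the identity component $G\mapsto G_0$. For a map $G_0\to C$ with $C$ connected, the pushout $G+_{G_0}C$ is the quotient of $G\times C$ by the antidiagonal copy of $G_0$. It contains $C$ as a topological subgroup, with totally disconnected quotient $G/G_0$. So its identity component is $C$. By uniqueness of factorisations, every cofibration therefore has the form $G\to G+_{G_0}C$, and left properness follows.

Compact Hausdorff connected groups are reflective in $\E_{cf}$, by Bohr compactification. Theorem~\ref{thm:main} gives a localisation with these as its homotopy category. Here the starting model structure is neither discrete nor combinatorial.
\end{Ex}

\begin{Ex}
Reflective subcategories need not be admissible. In $\Ab$, coreflect onto the groups which are sums of a torsion and a divisible subgroup, and let $\A$ be the rational vector spaces. For $X=\prod_p\mathbb Z/p$ we have $QX=\bigoplus_p\mathbb Z/p$, so $QX\to0$ lies in $\L$. Its pushout $X\to X/QX$ is not a local equivalence, since $X/QX$ is a non-zero rational vector space. So $\A$ is not realised.
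\end{Ex}

\begin{Ex}
The passage to spans in Theorem~\ref{thm:main}(ii) is needed. For a field $k$, coreflect $k[x]$-modules onto those killed by $x$. Then $\E_{cf}$ is the category of vector spaces, whose only replete reflective subcategories are zero and itself. Both are realised. Yet $\E$ is not left proper: the pushout of the weak equivalence $k\to k[x]/(x^2)$ along the cofibration $k\to0$ is $0\to k$.
\end{Ex}

\begin{Ex}\label{ex:size}
Theorem~\ref{thm:main}(i) is false without a size hypothesis. Let $P$ be the large poset with elements $g_\alpha,n_\alpha$ for $\alpha\in\Ord$, whose order is generated by $g_\alpha\le n_\alpha$ and by $g_\alpha\le g_\beta$ for $\alpha\le\beta$. Let $\E$ be the category of functors $P\to\Ab$ which are constant on $\{x:x\ge g_\alpha\}$ for some $\alpha$. Objects and maps of $\E$ are determined by sets of data, and small limits and colimits exist pointwise. So the discrete model structure makes $\E$ a proper one-dimensional model category.

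Let $\A$ consist of the functors which vanish at every $n_\alpha$ and send each $g_\alpha<g_\beta$ to a zero map. It is reflective, with
\[
LF(n_\beta)=0,\qquad LF(g_\beta)=\operatorname{coker}\Bigl(\bigoplus_{\alpha<\beta}F(g_\alpha)\to F(g_\beta)\Bigr).
\]
Let $Y$ be constant at $\mathbb Z$, and let $N_\gamma\subseteq Y$ be the subfunctor supported at $n_\gamma$. Then $LN_\gamma=0$. If $\A$ were realised, there would be a map $W\to Y$ with $LW=0$ through which every $N_\gamma\to Y$ factors. But $LW=0$ forces $W(g_\beta)=0$ for all $\beta$, by induction. Since $W$ is eventually constant, $W(n_\gamma)=0$ for large $\gamma$, a contradiction.
\end{Ex}

One question remains. By Theorem~\ref{thm:criterion}, a homotopically reflective subcategory of a left proper combinatorial model category is realised exactly when weakly initial $\R$-factorisations exist. They do exist if its mapping spaces are discrete, or if weak Vop\v enka's principle holds. What is the set-theoretic strength of the assertion that they always exist?

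\end{document}
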